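# The two-dimensional Grad–Rubin problem with arbitrarily large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grad–Rubin problem asks for a magneto-hydrostatic equilibrium with prescribed normal field on the boundary and prescribed tangential field on the inflow boundary. The known existence theorems are perturbative. We prove existence without any smallness assumption in the periodic channel, in circular annuli, and in related domains with a curved inflow boundary. In the channel, for data close to a constant, the solution is unique among all fields without zeros. In annuli, uniqueness can fail for large data.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $v^\perp=(-v_2,v_1)$. In the channel $\Omega=\mathbb T\times(0,L)$, the problem proposed by Grad and Rubin [5] is

$$
\operatorname{div}B=0,\qquad jB^\perp=\nabla p,\qquad j=\partial_xB_2-\partial_yB_1,\tag{1.1}
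$$
$$
B(x,0)=(g(x),f_-(x)),\qquad B_2(x,L)=f_+(x).\tag{1.2}
$$

The pressure must be single-valued, and we normalize it by $\min p=0$. Equivalently, $B$ is a steady Euler flow with pressure $-p-|B|^2/2$, so all results below also hold for the Euler equations.

### Previous results

Alonso-Orán and Velázquez [1] solved (1.1)–(1.2) when $g$ and $f_\pm-1$ are small in $C^{2,\alpha}$. Their solution is unique in a small $C^{2,\alpha}$ ball around $(0,1)$. With Sánchez-Simón del Pino they extended this to $\mathbb T^2\times(0,L)$ [2].

Sánchez-Simón del Pino and Velázquez [11] treated general domains in two and three dimensions. There the data must be close to those of a reference field with small current, for which a certain linear operator is injective. They verified this hypothesis for the radial field in annuli and spherical shells, and in nearby domains. Their paper [12] concerns perturbations of a dipole in an exterior domain.

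All of these results are perturbative. Large-data existence is known for a different problem, in which $p$ is prescribed on the inflow boundary; see for example [9]. In that problem the nonlinearity in the Grad–Shafranov equation is given. In the Grad–Rubin problem it is unknown, and the main difficulty is to bound it.

### New results

**Theorem 1.** *Let $L>0$, $k\ge2$ and $0<\alpha<1$. Let $g,f_\pm\in C^{k,\alpha}(\mathbb T)$ be arbitrary functions with $f_\pm>0$ and $\int f_-=\int f_+$.*

*(i) Problem (1.1)–(1.2) has a solution $(B,p)\in C^{k,\alpha}(\overline\Omega)$ with $B_2>0$.*

*(ii) Every $C^1(\overline\Omega)$ solution for which $B$ has no zeros satisfies*
$$
\|B\|_{C^{k,\alpha}}+\|p\|_{C^{k,\alpha}}\le C,\qquad B_2\ge 1/C.\tag{1.3}
$$
*Here $C$ depends only on $L,k,\alpha$, the norms of the data and $\min f_\pm$.*

*(iii) For all constants $g_0\in\mathbb R$, $f_0>0$ and $M>0$ there is $\delta>0$ with the following property. If the data have $C^{2,\alpha}$ norms at most $M$, and $|g-g_0|\le\delta$, $|f_\pm-f_0|\le\delta$, then there is exactly one $C^1(\overline\Omega)$ solution without zeros.*

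The hypotheses of (i) say only that the field enters at the bottom, leaves at the top, and conserves flux. Part (iii) strengthens the uniqueness statement of [1]: smallness of the data is needed only in the sup norm, and competing solutions need not be close to a constant.

We prove existence in a more general geometry. Let $\gamma\in C^\infty(\mathbb T)$ with $\gamma<L$, let $\lambda\in C^\infty(\mathbb T\times\mathbb R)$, and put
$$
\Omega=\{\gamma(x)<y<L\},\qquad \Gamma_-=\{y=\gamma(x)\},\qquad\Gamma_+=\{y=L\}.
$$
Consider
$$
\operatorname{div}B=0,\quad jB^\perp=e^{2\lambda}\nabla p\quad\text{in }\Omega,\qquad B(x,\gamma(x))=b(x),\quad B_2(x,L)=f_+(x).\tag{1.4}
$$
This is the Grad–Rubin problem for the field $e^{-2\lambda}B$ in the metric $e^{2\lambda}(dx^2+dy^2)$. The inflow flux density is $f_-:=b_2-\gamma'b_1$. We use the following terms.

- The data are *admissible* if $b_2,f_-,f_+>0$ and $\int f_-=\int f_+=:\Phi$.
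- For $M\geq1$, the problem is *$M$-bounded* if $|L|$, $\|\gamma\|_{C^{k+2}}$, $\|\lambda\|_{C^{k+2}(\overline\Omega)}$, $\|b\|_{C^{k,\alpha}}$, $\|f_+\|_{C^{k,\alpha}}$ are at most $M$, and $L-\gamma$, $b_2$, $f_\pm$ are at least $1/M$.
- A *monotone solution* is a solution $(B,p)\in C^1(\overline\Omega)$ with $B_2>0$ on $\overline\Omega$.

**Theorem 2.** *Let $k\ge2$, $0<\alpha<1$ and $M\ge1$. There are $C,\varepsilon>0$ such that every admissible $M$-bounded problem (1.4) with $|\partial_x\lambda|\le\varepsilon$ has a monotone solution, and all its monotone solutions satisfy (1.3). In particular, if $\lambda=\lambda(y)$, then (1.4) is solvable for all admissible $C^{k,\alpha}$ data.*

The conformal maps $x+iy\mapsto e^{\pm(y-ix)}$ give $\lambda=\pm y$. So the problem is solvable in every circular annulus, with inflow through either circle, for data of any size. The inflow circle may be replaced by any smooth polar graph, provided the radial component of the prescribed field points towards the outflow circle. For data with given bounds, conformal images of these domains under maps sufficiently close to the identity in $C^{k+3}$ are covered too.

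Uniqueness cannot be added to Theorem 2.

**Theorem 3.** *Let $\gamma=0$ and $\lambda=y$, which corresponds to the annulus $1<r<e^L$. There are pairs $m,L>0$, with $L$ arbitrarily large, such that the rotation-invariant data $b=(m,1)$, $f_+=1$ admit a circle of distinct smooth monotone solutions with $j\not\equiv0$. These exist in addition to the current-free solution $B=(m,1)$.*

We do not decide whether uniqueness holds for all large data in the flat channel, and we do not treat the three-dimensional problem.

### Method

The angle $\theta$ of the field and the total pressure $P$ satisfy a Cauchy–Riemann type system. The resulting elliptic equations have been used to prove rigidity of Euler flows; see [7] for the angle and [6] for the pressure. Their ellipticity depends on $|B|$, which is not controlled here.

The new observation is that, with $\min p=0$, the system for $(\log P,\theta)$ has a universal *one-sided* ellipticity bound. Since $\theta$ is bounded, this gives a modulus of continuity for $\log P$ near $\Gamma_-$, which in turn controls the unknown nonlinearity. Existence then follows from a mod 2 degree argument in the classical von Mises coordinates.

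## 2. Structure of monotone solutions

We lift $\Omega$ periodically to $\mathbb R^2$ when convenient. For a function that is linear in $x$ plus periodic, norms refer to the periodic part. Put $\psi_\pm(x)=\int_0^xf_\pm$.

**Lemma 4.** *Let $\Xi\in C^1$, with $\Xi-x$ periodic, $\Xi_x>0$ on $\overline\Omega$, and $\Xi=x$ on $\Gamma_-$. Then $(x,y)\mapsto(\Xi(x,y),y)$ is a diffeomorphism of $\overline\Omega$.*

*Proof.* Each component of a horizontal slice of the lifted closed domain is either a full line or a compact interval with endpoints on $\Gamma_-$. In both cases $\Xi(\cdot,y)$ maps it bijectively onto itself. The Jacobian is $\Xi_x>0$. ∎

Let $(B,p)$ be a monotone solution. Write $B=\nabla^\perp\psi=(-\psi_y,\psi_x)$, with $\psi=\psi_-$ on $\Gamma_-$. Apply Lemma 4 to $\Xi=\psi_-^{-1}\circ\psi$, and write the inverse map as $(\xi,y)\mapsto(X(\xi,y),y)$. Then
$$
\psi(X(\xi,y),y)=\psi_-(\xi),\qquad B(X(\xi,y),y)=\frac{f_-(\xi)}{X_\xi}\,(X_y,1).\tag{2.1}
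$$
Thus the field lines are the curves $\xi=\text{const}$, and each joins $\Gamma_-$ to $\Gamma_+$. Since $B\cdot\nabla p=0$, there are a $\Phi$-periodic function $H\in C^1$ and a constant $c$ with
$$
p=-H(\psi),\qquad \Delta\psi=e^{2\lambda}H'(\psi),\qquad \psi|_{\Gamma_-}=\psi_-,\qquad\psi|_{\Gamma_+}=\psi_++c.\tag{2.2}
$$

Define $\theta\in(-\pi/2,\pi/2)$, $q$ and $P$ by
$$
B=|B|(\sin\theta,\cos\theta),\qquad q=e^{-\lambda}|B|,\qquad P=p+q^2/2 .
$$
We have $jB^\perp+\nabla|B|^2/2=B\cdot\nabla B$. Because $\operatorname{div}B=0$, this equals $|B|^2(\theta_y,-\theta_x)$. Hence
$$
\nabla P=-q^2(\nabla^\perp\theta+\nabla\lambda).\tag{2.3}
$$
Taking the curl gives, in the weak sense,
$$
\operatorname{div}(q^2\nabla\theta)=\operatorname{div}(q^2\nabla^\perp\lambda).\tag{2.4}
$$
These two identities hold for any $C^1$ solution without zeros and any continuous branch of $\theta$.

**Lemma 5.** *If $\gamma=0$, $\lambda=0$ and the data are admissible, every $C^1(\overline\Omega)$ solution without zeros is monotone.*

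*Proof.* Since $B_2>0$ on $\Gamma_-$, the angle has a single-valued branch on $\overline\Omega$ with $|\theta|<\pi/2$ on $\Gamma_-$. On $\Gamma_+$ we have $|\theta-2\pi n|<\pi/2$ for some integer $n$.

Some field line starting on $\Gamma_-$ reaches $\Gamma_+$. Otherwise these lines would exist for all positive times and sweep out an area $\Phi t$ by time $t$, which is impossible. Lift such a line to a simple arc $\sigma:[0,T]\to\mathbb R\times[0,L]$.

We use Hopf's secant argument. The direction of $\sigma(t)-\sigma(s)$ extends continuously to the triangle $0\le s\le t\le T$. It therefore has a continuous angle there, equal to $\theta\circ\sigma$ on the diagonal. On the sides $s=0$ and $t=T$ its vertical component is positive, so the angle stays in $(-\pi/2,\pi/2)$. Hence $|\theta(\sigma(T))|<\pi/2$ and $n=0$. The maximum principle for (2.4) gives $|\theta|<\pi/2$ on $\overline\Omega$. ∎

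## 3. A priori estimates

In this section the problem is admissible and $M$-bounded. Constants, including the widths of collars, depend only on $M,k,\alpha$.

**Proposition 6.** *(a) Every monotone solution satisfies*
$$\|H\|_{C^{k,\alpha}}+|c|+\|\psi\|_{C^{k+1,\alpha}}\le C .$$
*(b) There is $\varepsilon>0$ such that, if $|\lambda_x|\le\varepsilon$, every monotone solution satisfies $B_2\ge\varepsilon$.*

Let $d=y-\gamma(x)$. The map $(x,y)\mapsto(x,d)$ preserves area and is bi-Lipschitz. A *collar* is a set $\{0\le d\le r\}$. For $x_0\in\mathbb T$ and $r\le r_1:=1/(2M)$, put
$$
Q_r=\{d\ge0,\ \max(|x-x_0|,d)\le r\},\qquad S_r=\{d\ge0,\ \max(|x-x_0|,d)=r\}.
$$

The next lemma is the key estimate. It assumes no upper bound on $a$.

**Lemma 7.** *Let $w,u\in C^1(\overline\Omega)$ and $a\in C(\overline\Omega)$ satisfy*
$$
a\nabla w+\nabla^\perp u=V,\qquad a\ge\tfrac12,\qquad |u|\le\pi,\qquad u|_{\Gamma_-}=0,\qquad |V|\le K .
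$$
*Then $\operatorname{osc}_{Q_r}w\le C(M,K)\,|\log r|^{-1/2}$ for all $x_0$ and all $r\le r_1^2$.*

*Proof.* By Stokes' theorem, $\int_\Omega\nabla^\perp v\cdot\nabla\zeta=0$ for Lipschitz functions $v,\zeta$, provided that on each of $\Gamma_\pm$ one of them vanishes identically. In particular,
$$
\int_\Omega a\nabla w\cdot\nabla\zeta=\int_\Omega V\cdot\nabla\zeta\qquad\text{for all Lipschitz }\zeta\text{ with }\zeta|_{\Gamma_+}=0.\tag{3.1}
$$

*Energy bound.* Let $\eta=L-y$ and multiply the equation by $\eta^2\nabla w$. Since $\eta^2u$ vanishes on $\partial\Omega$,
$$
\int a\eta^2|\nabla w|^2=\int\eta\nabla w\cdot(\eta V+2u\nabla^\perp\eta).
$$
As $a\ge1/2$, this gives $\|\eta\nabla w\|_{L^2}\le C$. Therefore
$$
\int_{\{0\le d\le r_1\}}|\nabla w|^2\le C.\tag{3.2}
$$

*Approximate maximum principle.* We use Stampacchia's truncation method. For $t\ge t_0:=\max_{S_r}w$, let $\zeta=(w-t)_+$ on $Q_r$ and $\zeta=0$ elsewhere. Put $\mu(t)=|\{\zeta>0\}|$ and $I(t)=\int\zeta$.

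By (3.1), $\|\nabla\zeta\|_2\le2K\mu^{1/2}$, and so $\|\nabla\zeta\|_1\le2K\mu$. After even reflection in $d$, the function $\zeta$ has compact support in the plane. Sobolev's inequality gives $\|\zeta\|_2\le C\|\nabla\zeta\|_1$, and hence $I\le C\mu^{3/2}$.

Since $I'=-\mu$ almost everywhere, $(I^{1/3})'\le-1/C$ as long as $I>0$. Also $I(t_0)^{1/3}\le Cr$. Thus $I(t_0+Cr)=0$. Applying the same argument to $-w$, we obtain
$$
\operatorname{osc}_{Q_r}w\le\operatorname{osc}_{S_r}w+Cr.\tag{3.3}
$$

*Courant–Lebesgue argument.* We have $(\operatorname{osc}_{S_s}w)^2\le Cs\int_{S_s}|\nabla w|^2$. By (3.2),
$$
\int_r^{\sqrt r}(\operatorname{osc}_{S_s}w)^2\,\frac{ds}s\le C .
$$
So $\operatorname{osc}_{S_s}w\le C|\log r|^{-1/2}$ for some $s\in(r,\sqrt r)$. Now apply (3.3) on $Q_s\supset Q_r$. ∎

*Proof of Proposition 6.*

**Step 1: upper bounds near $\Gamma_-$.** Let $\Theta(x)=\arctan(b_1/b_2)$. Since $p\ge0$, we have $P\ge q^2/2>0$. By (2.3), Lemma 7 applies with
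$$
w=\log P,\qquad a=P/q^2,\qquad u=\theta-\Theta,\qquad V=-\nabla^\perp\Theta-\nabla\lambda .
$$
Covering a collar by a bounded number of boxes, we see that $\log P$ has bounded oscillation in it.

Every field line meets $\Gamma_-$, so $p$ takes its minimum value $0$ at a point of $\Gamma_-$. At that point $P=e^{-2\lambda}|b|^2/2\le C$. Therefore, in a collar and for small $r$,
$$
P\le C,\qquad |\nabla\psi|=e^\lambda q\le C,\qquad\operatorname{osc}_{Q_r}P\le C|\log r|^{-1/2}.\tag{3.4}
$$

**Step 2: a lower bound for $q$ near $\Gamma_-$.** Let $z=(x,\gamma(x)+r)$ with $r$ small, and let $z'=(\xi,\gamma(\xi))$ be the foot of the field line through $z$. By (3.4),
$$|\psi_-(\xi)-\psi_-(x)|=|\psi(z)-\psi_-(x)|\le Cr,$$
so $|\xi-x|\le Cr$. Since $p(z)=p(z')$,
$$
|q(z)^2-q(z')^2|=2|P(z)-P(z')|\le C|\log r|^{-1/2}.
$$
The data give $q(z')\ge1/C$. Hence $1/C\le q\le C$ in a thinner collar.

**Step 3: a Hölder bound.** Identity (3.1) reads $\int q^{-2}\nabla P\cdot\nabla\zeta=\int V\cdot\nabla\zeta$, with no condition on $\zeta|_{\Gamma_-}$. Pass to the coordinates $(x,d)$ and reflect $P$ evenly. Near $\{d=0\}$ we get a bounded solution of a uniformly elliptic divergence-form equation with bounded measurable coefficients. Its right side is the divergence of a bounded field. The De Giorgi–Nash estimate [4, Theorem 8.24] bounds $P$ in $C^{\beta_0}$ on a collar, for some $\beta_0=\beta_0(M,k,\alpha)\in(0,\alpha]$.

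**Step 4: bootstrap.** Let $0\le\ell\le k-1$ and $0<\beta\le\alpha$. We claim that $C^{\ell,\beta}$ bounds for $P$ and $\psi$ on a collar imply $C^{\ell+1,\beta}$ bounds on a thinner one.

On $\Gamma_-$ we have
$$
H(\psi_-(x))=\tfrac12e^{-2\lambda(x,\gamma(x))}|b(x)|^2-P(x,\gamma(x)).\tag{3.5}
$$
This bounds $H$ in $C^{\ell,\beta}(\mathbb R)$. Hence $q^2=2(P+H(\psi))$ is bounded in $C^{\ell,\beta}$ on the collar; for $\ell=0$ we use the Lipschitz bound on $\psi$ in (3.4).

The bounded function $\theta$ solves (2.4) and equals $\Theta\in C^{k,\alpha}$ on $\Gamma_-$. Boundary Schauder theory ([4, §8.11] for $\ell=0$, [4, Chapter 6] for $\ell\ge1$) bounds $\theta$ in $C^{\ell+1,\beta}$ on a thinner collar. Then (2.3) and $\nabla^\perp\psi=e^\lambda q(\sin\theta,\cos\theta)$ bound $\nabla P$ and $\nabla\psi$ in $C^{\ell,\beta}$. This proves the claim.

One application with $(\ell,\beta)=(0,\beta_0)$ gives $C^{0,\alpha}$ bounds. Then $k$ applications with $\beta=\alpha$ bound $P$ in $C^{k,\alpha}$ on a collar. By (3.5), $\|H\|_{C^{k,\alpha}}\le C$.

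**Step 5: global bounds.** Let $\chi$ be harmonic in $\Omega$, with $\chi=0$ on $\Gamma_-$ and $\chi=1$ on $\Gamma_+$. By (2.2), the function $\psi-c\chi$ has bounded Laplacian and boundary values $\psi_\pm$. It is therefore bounded in $C^{1,\alpha}(\overline\Omega)$.

The maximum principle gives $\chi\ge(y-\max\gamma)/(L-\max\gamma)$. So $\chi_y\ge1/(2M)$ at a highest point of $\Gamma_-$. There $|\nabla\psi|=|b|\le C$, and hence $|c|\le C$. Thus $\psi$ is bounded in $C^{1,\alpha}$. Iterating the global Schauder estimates in (2.2) proves (a).

**Step 6: positivity.** By (a), we can choose $N=N(M,k,\alpha)>0$ with $e^{2\lambda}(|H''|+2|H'|)\le N^2$. Differentiate (2.2) in $x$. If $|\lambda_x|\le\varepsilon$, then
$$
\Delta B_2=e^{2\lambda}H''(\psi)B_2+2\lambda_xe^{2\lambda}H'(\psi)\le N^2(B_2+\varepsilon).
$$
On $\partial\Omega$ we have $B_2\ge1/M$. The comparison principle for $\Delta-N^2$ gives
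$$B_2+\varepsilon\ge M^{-1}e^{-N(L-y)}\ge M^{-1}e^{-2MN}.$$
Take $\varepsilon=e^{-2MN}/(2M)$. ∎

## 4. A Fredholm formulation

Fix $\beta\in(0,\alpha)$ and set
$$
\mathcal X=\{Z\in C^{2,\beta}(\overline\Omega):Z|_{\Gamma_-}=0\}\times\Big\{h\in C^\beta(\mathbb T):\int h=0\Big\}\times\mathbb R,
$$
$$
\mathcal Y=C^\beta(\overline\Omega)\times C^{1,\beta}(\mathbb T)\times C^{2,\beta}(\mathbb T).
$$
For $U=(Z,h,c)\in\mathcal X$ write $X=\xi+Z(\xi,y)$. Let $\mathcal O\subset\mathcal X$ be the open set where $X_\xi>0$. Define $F:\mathcal O\to\mathcal Y$ by
$$
F(U)=\Big(E[X]-h(\xi),\ \ X_y|_{\Gamma_-}-\frac{b_1}{b_2},\ \ \psi_+(X(\cdot,L))+c-\psi_-\Big),
$$
$$
E[X]=e^{-2\lambda(X,y)}\Big\{\partial_\xi\Big(\frac{f_-^2(1+X_y^2)}{2X_\xi^2}\Big)-f_-^2\,\partial_y\Big(\frac{X_y}{X_\xi}\Big)\Big\},\qquad f_-=f_-(\xi).
$$
For smooth data, $F$ is a smooth map.

**Lemma 8.** *The zeros of $F$ correspond bijectively to monotone solutions, through (2.1), (2.2) and $h=(H\circ\psi_-)'$.*

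*Proof.* For $U\in\mathcal O$, Lemma 4 allows us to define $\psi$ and $B=\nabla^\perp\psi$ by (2.1), and $B_2>0$. In the coordinates $(\xi,y)$, the operators $\partial_x$ and $\partial_y$ become $X_\xi^{-1}\partial_\xi$ and $\partial_y-X_yX_\xi^{-1}\partial_\xi$. Therefore $f_-j=\partial_\xi|B|^2/2-f_-\partial_yB_1$, that is,
$$
E[X]=f_-(\xi)\,(e^{-2\lambda}\Delta\psi)(X,y).\tag{4.1}
$$
So the first component of $F$ vanishes exactly when $\Delta\psi=e^{2\lambda}H'(\psi)$. The condition $\int h=0$ says that $H$ is periodic, so that $p=-H(\psi)$ is single-valued.

On $\Gamma_-$ we have $X_\xi+\gamma'X_y=1$. Hence $X_y=b_1/b_2$ is equivalent to $B=b$ there. The third component vanishes exactly when $\psi=\psi_++c$ on $\Gamma_+$.

Conversely, a monotone solution gives an element of $\mathcal O$ by Proposition 6(a). ∎

**Lemma 9.** *For smooth admissible data, $DF$ is Fredholm of index zero at every zero of $F$.*

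*Proof.* Proposition 6(a), applied for all $k$, shows that the zero is smooth. Flatten $\Omega$ to $\mathbb T\times(0,1)$ by a change of variables that keeps $\xi$ and is affine in $y$. After multiplying its second component by $L-\gamma$, the derivative has the form
$$
A(Z,h,c)=(\mathcal LZ-h,\ Z_y|_{y=0},\ \rho Z|_{y=1}+c)=:(R,r_-,r_+).
$$
Here $\rho>0$ and $\mathcal L=-\operatorname{div}(\mathsf a\nabla\,\cdot)+\mathcal L_1$, where $\mathcal L_1$ has order one and all coefficients are smooth. The symmetric matrix $\mathsf a$ is positive definite. Indeed, before flattening, the principal part is a negative multiple of
$$(1+X_y^2)\partial_\xi^2-2X_\xi X_y\partial_\xi\partial_y+X_\xi^2\partial_y^2 .$$

Differentiating in $y$ removes $h$. The function $W=Z_y$ is a weak solution of
$$
-\operatorname{div}(\mathsf a\nabla W)=\operatorname{div}(\mathsf a_y\nabla Z)+\partial_y(R-\mathcal L_1Z),\qquad W|_{y=0}=r_- .
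$$
By [4, §8.11],
$$
\|W\|_{C^{1,\beta}(\{y\le1/2\})}\le C(\|R\|_{C^\beta}+\|r_-\|_{C^{1,\beta}}+\|Z\|_{C^{1,\beta}}).
$$
On $y=0$ we have $Z_{\xi\xi}=0$, and the other second derivatives of $Z$ are first derivatives of $W$. So the same right side bounds $h=(\mathcal LZ-R)|_{y=0}$ in $C^\beta$. The global Schauder estimate for $Z$ then gives
$$
\|(Z,h,c)\|_{\mathcal X}\le C\big(\|A(Z,h,c)\|_{\mathcal Y}+\|Z\|_{C^{1,\beta}}+|c|\big).
$$
The last two terms are compact, so $A$ has closed range and finite-dimensional kernel.

This holds along the whole segment from $(\mathcal L,\rho)$ to $(-\Delta,1)$. The index of semi-Fredholm operators is locally constant [10, Chapter IV, §5]. It therefore suffices to show that the endpoint operator $A_0$ is invertible.

For $A_0$, the $n$-th Fourier mode in $\xi$ satisfies
$$
-Z_n''+n^2Z_n=R_n+h_n,\qquad Z_n(0)=0,\qquad Z_n'(0)=r_{-,n},\qquad Z_n(1)+c\,\delta_{n0}=r_{+,n}.
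$$
For $n\ne0$, solve the initial value problem. The coefficient of $h_n$ in $Z_n(1)$ is $(1-\cosh n)/n^2\ne0$, so the last condition determines $h_n$. For $n=0$ we have $h_0=0$, and the last condition determines $c$.

Thus $A_0$ is injective, and hence bounded below. Its range contains the Fejér means in $\xi$ of any element of $\mathcal Y$. These means are bounded in $\mathcal Y$ and converge uniformly. Their preimages are bounded in $\mathcal X$, and Arzelà–Ascoli gives a preimage of the limit. ∎

**Lemma 10.** *Let $\lambda=0$, and let the data be admissible with $b$ constant and $f_+=b_2$. Then $B\equiv b$ is the only monotone solution, and $DF$ is invertible at the corresponding zero.*

*Proof.* For any monotone solution, $B\cdot\nabla B=\nabla P$. Hence $(b\cdot B)B-Pb$ is divergence-free. The fields $B$ and $b$ have the same normal component on $\partial\Omega$, so
$$
\int_{\Gamma_+}(b\cdot B-P)\,d\psi=\int_{\Gamma_-}(b\cdot B-P)\,d\psi .
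$$
Now $b\cdot B-P=\frac12|b|^2+H(\psi)-\frac12|B-b|^2$. On each curve $\psi$ runs through one period of $H$, and $B=b$ on $\Gamma_-$. Therefore $\int_{\Gamma_+}|B-b|^2d\psi=0$.

So $\theta$ is constant on $\partial\Omega$, and by (2.4) it is constant in $\Omega$. Thus $B$ is parallel to $b$. Being divergence-free, it is constant along field lines, so $B\equiv b$.

Next let $(Z,h,c)\in\ker DF$. The corresponding variation $\varphi$ of $\psi$ is given by $\varphi(X,y)=-b_2Z$. Linearizing (4.1) at $\Delta\psi=0$ gives
$$
\Delta\varphi=G(\psi),\qquad\varphi=|\nabla\varphi|=0\ \text{ on }\Gamma_-,\qquad\varphi=c\ \text{ on }\Gamma_+,
$$
where $G\circ\psi_-=h/f_-$. In particular $\int_0^\Phi G=0$. Since $b\cdot\nabla\psi=0$, the continuous field
$$
(b\cdot\nabla\varphi)\nabla\varphi-\tfrac12|\nabla\varphi|^2b-G(\psi)\varphi\,b
$$
is weakly divergence-free. It vanishes on $\Gamma_-$, and its flux through $\Gamma_+$ is
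$$\frac{b_2}2\int_{\Gamma_+}\varphi_y^2\,dx-c\int_0^\Phi G .$$
Hence $\nabla\varphi=0$ on $\Gamma_+$. The function $b\cdot\nabla\varphi$ is harmonic and vanishes on $\partial\Omega$, so it is zero. Integrating along field lines gives $\varphi=0$, and so $(Z,h,c)=0$. Lemma 9 completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

We use the following form of Smale's mod 2 degree [13].

**Lemma 11.** *Let $\mathcal F:[0,1]\times\mathcal O\to\mathcal Y$ be smooth with compact zero set $\mathcal K$, and let $D_U\mathcal F$ be Fredholm of index zero on $\mathcal K$. Suppose that $\mathcal F(0,\cdot)$ has exactly one zero, and that $D_U\mathcal F$ is invertible there. Then $\mathcal F(1,\cdot)$ has a zero.*

*Proof.* Suppose not. By compactness, there are a finite-dimensional space $\mathcal V\subset\mathcal Y$ and an open neighbourhood $\mathcal N$ of $\mathcal K$ in $[0,1)\times\mathcal O$ on which $D_U\mathcal F$ is Fredholm of index zero and $\operatorname{ran}D_U\mathcal F+\mathcal V=\mathcal Y$. Then $\mathcal N\cap\mathcal F^{-1}(\mathcal V)$ is a smooth manifold of dimension $\dim\mathcal V+1$, whose boundary is its slice $t=0$.

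Let $\Sigma$ be a relatively compact open neighbourhood of $\mathcal K$ in this manifold. By Sard's theorem there are arbitrarily small $v\in\mathcal V$ that are regular values of $\mathcal F$ on both $\Sigma$ and $\Sigma\cap\{t=0\}$. For small such $v$, the set $\Sigma\cap\mathcal F^{-1}(v)$ is a compact one-manifold. By compactness and the inverse function theorem, it has exactly one boundary point. This is impossible. ∎

*Proof of Theorem 2.* Take the constants of Proposition 6 for $2M$. That proposition and $p=-H(\psi)$ give (1.3), so only existence remains.

First let the data be smooth, admissible and $2M$-bounded. For $t\in[0,1]$, consider on the same domain
$$
\lambda^t=t\lambda,\qquad b^t=(1-t)(0,1)+tb,\qquad f_+^t=1-t+tf_+ .
$$
Then $f_-^t=1-t+tf_-$. All these problems are admissible and $2M$-bounded, with $|\lambda^t_x|\le\varepsilon$. Let $\mathcal F(t,\cdot)$ be the associated maps $F$.

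By Proposition 6 and Lemma 8, the zeros of $\mathcal F(t,\cdot)$ are bounded in $C^{3,\alpha}\times C^{1,\alpha}\times\mathbb R$, uniformly in $t$. They also satisfy $X_\xi=f_-^t/B_2\ge1/C$. Hence the zero set is compact in $[0,1]\times\mathcal O$. Lemmas 9 and 10 give the other hypotheses of Lemma 11. So there is a monotone solution at $t=1$.

For general $M$-bounded data, mollify $b$ and $f_+$, and add a constant to $f_+$ to restore the flux balance. This constant tends to zero with the mollification parameter, so the new problems are eventually admissible and $2M$-bounded. By (1.3), a subsequence of their solutions converges in $C^2$ to a monotone solution of the given problem. ∎

*Proof of Theorem 1.* Parts (i) and (ii) follow from Theorem 2 with $\gamma=0$, $\lambda=0$, together with Lemma 5.

Suppose (iii) fails. Then there is a sequence of data, bounded in $C^{2,\alpha}$ and converging uniformly to the constant data, whose maps $F_n$ have distinct zeros $U_n\ne U_n'$. Fix $\alpha'\in(\beta,\alpha)$. By interpolation, the data converge in $C^{2,\alpha'}$. By Proposition 6, both sequences of zeros are precompact in $\mathcal O$. By Lemma 10, both converge to the unique zero $U_\infty$ of the limiting map $F_\infty$.

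Each $F_n$ is $C^1$, and $DF$ is jointly continuous in $U\in\mathcal O$ and in the data in $C^{2,\alpha'}$. The only term that needs comment is $f_+(X(\cdot,L))\in C^{2,\beta}$. Its continuity holds because $f_+''\circ X$ is locally bounded in $C^{\alpha'}$ and continuous with values in $C^0$, hence continuous with values in $C^\beta$.

Consequently
$$
\int_0^1DF_n\big(U_n'+\tau(U_n-U_n')\big)\,d\tau\longrightarrow DF_\infty(U_\infty)
$$
in operator norm. The limit is invertible by Lemma 10, while the left side annihilates $U_n-U_n'\neq0$. This is a contradiction. ∎

## 6. Non-uniqueness in annuli

We prove Theorem 3 by bifurcation from the logarithmic spiral field. Ilin and Morgulis [8] studied the time-dependent linear stability of the corresponding Euler flow under these boundary conditions. Here we need a steady neutral mode and a transversality condition.

Let $\gamma=0$, $\lambda=y$, $b=(m,1)$ and $f_\pm=1$, with parameters $\nu=(m,L)\in(0,\infty)^2$. The solution $B=(m,1)$ corresponds to the zero $U_\nu=(my,0,-mL)$ of $F=F_\nu$. The derivative there is
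$$
A_\nu(Z,h,c)=\Big(-e^{-2y}\big[\partial_\xi^2+(\partial_y-m\partial_\xi)^2\big]Z-h,\ \ Z_y|_{y=0},\ \ Z|_{y=L}+c\Big).
$$

**Fourier modes.** Suppose the first two components of $A_\nu(Z,h,c)$ vanish. The zeroth mode of $Z$ then vanishes, because $h_0=0$. For $n\ge1$, the $n$-th mode of $Z$ is $-h_ne^{in(\xi+my)}z_n(y)$, where
$$
z_n''-n^2z_n=e^{\omega_ny},\qquad z_n(0)=z_n'(0)=0,\qquad\omega_n=2-inm .
$$
Explicitly,
$$
z_n(y)=\frac{e^{\omega_ny}-\cosh ny-\frac{\omega_n}{n}\sinh ny}{\omega_n^2-n^2}.\tag{6.1}
$$
Negative modes are the complex conjugates. For $n\ge2$,
$$
\Big|\cosh nL+\frac{\omega_n}n\sinh nL\Big|>\cosh nL+\frac2n\sinh nL\ge\cosh2L+\sinh2L=|e^{\omega_nL}|.
$$
Hence
$$
z_n(L)\ne0\qquad\text{for all }n\ge2.\tag{6.2}
$$

**The first mode degenerates.** Put $\omega=2-im$ and
$$D(m,L)=e^{\omega L}-\cosh L-\omega\sinh L.$$
Since $e^{2L}>\cosh L+2\sinh L$, the equation
$$
e^{4L}=(\cosh L+2\sinh L)^2+m^2\sinh^2L
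$$
defines a continuous function $m(L)>0$, with $m(L)\to\infty$ as $L\to\infty$. Along this curve, $D=0$ exactly when
$$
mL-\arctan\frac{m\sinh L}{\cosh L+2\sinh L}\in2\pi\mathbb Z .
$$
The left side is continuous and tends to infinity. So $D$ has zeros $\nu_*=(m_*,L_*)$ with $L_*$ arbitrarily large.

**Transversality.** Let $\kappa=L\coth L-1$, so that $0<\kappa<L$. At a zero of $D$,
$$
\partial_mD=\big(-Lm-i(\kappa+2L)\big)\sinh L,\qquad\partial_LD=(3-m^2-4im)\sinh L .
$$
The real Jacobian of $D:\mathbb R^2\to\mathbb C$ there is
$$
\big[m^2(2L-\kappa)+3(\kappa+2L)\big]\sinh^2L>0.\tag{6.3}
$$

**Bifurcation.** We use a two-parameter version of the argument of Crandall and Rabinowitz [3]. Rescale $y$ by $L$, so that $F_\nu$ acts between fixed spaces and is smooth in $(\nu,U)$. Let
$$
e_\nu=\operatorname{Re}\big(-e^{i(\xi+my)}z_1(y),\ e^{i\xi},\ 0\big).
$$
By (6.1),
$$
A_\nu e_\nu=\big(0,0,\operatorname{Re}(\widetilde D(\nu)e^{i\xi})\big),\qquad\widetilde D=-\frac{e^{imL}}{\omega^2-1}\,D .
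$$
We have $\widetilde D(\nu_*)=0$, and $\widetilde D'(\nu_*):\mathbb R^2\to\mathbb C$ is invertible by (6.3).

Let $\mathcal X_1\subset\mathcal X$ be the subspace of codimension two on which $h_1=0$. For $v\in\mathcal X_1$ and small $s$, define
$$
\mathcal G(s,v,\nu)=\int_0^1DF_\nu\big(U_\nu+\tau s(e_\nu+v)\big)(e_\nu+v)\,d\tau .
$$
This map is smooth. It satisfies $s\,\mathcal G=F_\nu(U_\nu+s(e_\nu+v))$ and $\mathcal G(0,0,\nu_*)=0$. Its derivative in $(v,\nu)$ at that point is
$$
(\dot v,\dot\nu)\longmapsto A_{\nu_*}\dot v+\big(0,0,\operatorname{Re}(\widetilde D'(\nu_*)\dot\nu\,e^{i\xi})\big).
$$
By Lemma 9, this operator is Fredholm of index zero.

It is also injective. Let $(\dot v,\dot\nu)$ lie in its kernel, with $\dot v=(Z,h,c)$. Since $h_1=0$, the first mode of $Z$ vanishes. The first mode of the third component then gives $\widetilde D'(\nu_*)\dot\nu=0$, so $\dot\nu=0$. The modes $n\ge2$ vanish by (6.2), and the zeroth mode gives $c=0$.

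The implicit function theorem now gives $v(s)$ and $\nu(s)$ with $\mathcal G(s,v(s),\nu(s))=0$ and $\nu(0)=\nu_*$. For small $s\ne0$ we obtain a zero of $F_{\nu(s)}$ with $h_1=s/2\ne0$. By Lemma 8 and Proposition 6(a), it is a smooth monotone solution with $j\not\equiv0$.

Its translates in $x$, which are rotations of the annulus, solve the same boundary value problem. They are pairwise distinct, because $\partial_xp(x,0)=-h(x)$ has a nonzero first Fourier coefficient. This proves Theorem 3. ∎
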